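\documentclass[10pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\usepackage{cite}

\def\J{J/\Psi}
\def\GeV{\textrm{ GeV}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{A chiral sum rule for $J/\Psi$ decays into $VPP$
and the origin of the $\sigma$ bump and of the OZI parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chiral unitary descriptions of the $\J$ decays into $\omega\pi\pi$,
$\phi\pi\pi$, $\omega K\bar K$ and $\phi K\bar K$ contain a direct vertex
whose strength and OZI violation parameter, $\lambda_\phi$, are fitted to
the data. We show that neither is free. For massless pions, the Adler zero
and a once-subtracted forward dispersion relation determine the whole
amplitude at zero $\pi\pi$ mass from the states exchanged in the $V\pi$
channel, whatever their mass and spin. The vertex used so far is
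incompatible with this sum rule. We obtain the correct one in closed form
and implement the final state interaction. With the published exchange
couplings and one choice of sign, the $\omega\pi\pi$, $\omega K\bar K$ and
$\phi K\bar K$ threshold amplitudes come within 25\% of the fitted ones,
although the uncertainty of these inputs is larger. From $\omega$--$\phi$
mixing we find $\lambda_\phi\simeq0.05$. In the chiral limit any excess
must be accompanied by $\pi\pi$ waves with $J\geq2$.
\end{abstract}

\vspace{1cm}

The decays $\J\to VPP$, with $V=\omega,\phi$ and $PP=\pi\pi,K\bar K$, are
among the main sources of information on the $\sigma$ and the $f_0(980)$.
In the chiral unitary approach \cite{OO} both resonances arise from the
rescattering of the pseudoscalars, and what remains to be specified is how
the pair is produced. Mei{\ss}ner and Oller \cite{MO} introduced for this
purpose a direct vertex with two constants, a strength and an OZI violation
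parameter $\lambda_\phi$. Roca, Palomar, Oset and Chiang \cite{Rproc,Roca}
added the sequential exchange of vector and axial-vector mesons and
described the four spectra in absolute normalization, with
$\lambda_\phi=0.12$ or $0.20$. The most precise fits known to us give
$\lambda_\phi=0.132^{+0.018}_{-0.015}$ \cite{LM} and $0.134\pm0.013$
\cite{Liu}. In all these works the direct vertex is independent of the
other mechanisms. Our purpose is to show that chiral symmetry determines it
in terms of them, and to calculate it.

The tools are Adler's theorem \cite{Adler} and the collinear kinematics
that Weinberg used for massless pions \cite{Weinberg}. The Adler zero is a
familiar constraint in $\Psi'\to\J\pi\pi$ \cite{BC}. For $\J\to\omega\pi\pi$
it is known that the zero need not suppress the threshold region
\cite{Ishida}, and Wu and Zou \cite{WZ} noticed that $\rho$ exchange
enhances that region. To our knowledge the zero has not been used to fix
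the production strength or $\lambda_\phi$. We first derive the general
results and then give numerical estimates, which rest on further
approximations. No fit is made.

We begin with the direct mechanism. Let $(Q,M,\epsilon)$ and $(q,m,e)$ be
the momentum, mass and polarization of the $\J$ and of the outgoing vector,
and let $p_1,p_2$ be the momenta of the pseudoscalars. We write
$s=(p_1+p_2)^2$, $t=(q+p_1)^2$, $u=(q+p_2)^2$, $y=Q\cdot q$ and
$\Delta=M^2-m^2$. The vertex of Refs.~\cite{MO,Roca} is
$d\,\epsilon\cdot e$, where for $\omega\pi^+\pi^-$, $\phi\pi^+\pi^-$,
$\omega K^+K^-$ and $\phi K^+K^-$ respectively
\be
d=-\frac{\tilde g}{3}\left(\sqrt2(2\nu+1),\;2(\nu-1),\;
\frac{4\nu-1}{\sqrt2},\;2\nu+1\right),\qquad
\nu=\frac{\sqrt2+2\lambda_\phi}{\sqrt2-\lambda_\phi}.
\label{old}
\ee
The ratio of the $\phi\pi\pi$ to the $\omega\pi\pi$ vertex is
$\lambda_\phi/(1+\lambda_\phi/\sqrt2)$.

Take $m_\pi=0$, keep the strange quark massive, and neglect the widths of
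the $\J$ and of $V$. The line $s=0$ is then an edge of the Dalitz plot, on
which the two pions are collinear:
\be
p_1=\zeta(Q-q),\quad p_2=(1-\zeta)(Q-q),\quad
t=m^2+\zeta\Delta,\quad u=m^2+(1-\zeta)\Delta .
\ee
Here $\zeta=(1-\cos\theta)/2$, with $\theta$ the helicity angle of the
pair. The spin along the common axis is conserved. By parity there are
only two amplitudes, a transverse one, $F_\perp(\zeta)$, and a longitudinal
one, $F_L(\zeta)$, and we write $F$ for either. They have no kinematical
singularities in $\zeta$, since the polarizations do not depend on $\zeta$
and the momenta are linear in it. Charge conjugation gives
$F(\zeta)=F(1-\zeta)$.

At $\zeta=0$ the first pion has zero four-momentum. By Adler's theorem the
amplitude then reduces to the insertions of the axial current on the
external lines. These vanish, by isospin for the $\J$, $\omega$ and $\phi$,
and by parity for the second pion. Hence
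\be
F(0)=F(1)=0 .
\label{adler}
\ee
Expanding $F=\sum_J(2J+1)F^{(J)}P_J(\cos\theta)$, this means
\be
F^{(0)}=-5F^{(2)}-9F^{(4)}-\dots ,
\label{waves}
\ee
a relation of the same form as the one obeyed by two-pion distribution
amplitudes \cite{Polyakov}. Thus the vertex (\ref{old}), which is
isotropic, cannot stand alone. Its value at $\zeta=0$ has to be cancelled
by mechanisms that depend on the angle.

These are the sequential exchanges. With $k=q+p_1$, define
\be
a=(\epsilon\cdot e)\,y-(\epsilon\cdot q)(e\cdot Q),\qquad
n(k)=\big[\epsilon\,(Q\cdot k)-Q\,(\epsilon\cdot k)\big]\cdot
\big[e\,(q\cdot k)-q\,(e\cdot k)\big].
\ee
The vector and axial-vector amplitudes, Eqs.~(22) and (28) of
Ref.~\cite{Roca}, add up to
\be
{\cal A}_{\rm seq}=-g_V\,\frac{k^2a-n(k)}{m_V^2-k^2}
+\frac{g_A}{m_A^2}\left[a+\frac{n(k)}{m_A^2-k^2}\right]
+(p_1\leftrightarrow p_2).
\label{seq}
\ee
For $\omega\pi\pi$, $m_V$ and $m_A$ are the masses of the $\rho$ and the
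$b_1(1235)$. In the notation of that work $g_V=G\overline G/\sqrt2$ and
$g_A=4\sqrt2D\overline D/(Mm)$. Widths can be included by making the masses
complex. For $k$ in the plane of $Q$ and $q$, and dropping a common sign,
the components $(F_\perp,F_L)$ of the three structures are
\be
\epsilon\cdot e\to\Big(1,\frac{y}{Mm}\Big),\qquad a\to(y,\,Mm),\qquad
n(k)\to\big((Q\cdot k)(q\cdot k),\,Mm\,k^2\big).
\label{hel}
\ee
At $p_1=0$ the two diagrams have $k=q$ and $k=Q$, for which $n(q)=m^2a$ and
$n(Q)=M^2a$. The vector exchange therefore vanishes there. The axial one
does not, and leaves ${\cal A}_{\rm seq}=-c\,a$ with
\be
c=-g_A\left[\frac1{m_A^2-m^2}-\frac1{M^2-m_A^2}\right].
\label{c}
\ee

Rescattering cannot remove this remainder. Every loop diagram of the model
ends in a $\pi\pi\to\pi\pi$ or $K\bar K\to\pi\pi$ amplitude, which is
$O(s)$ for $m_\pi=0$, while the loops are at most logarithmic in $s$. To
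all orders in the resummation, and for any cutoff, Eq.~(\ref{adler}) thus
requires $d=cy$ and $dy=cM^2m^2$. Since $y^2-M^2m^2=\Delta^2/4$ at $s=0$,
the only solution is $d=c=0$. In $\omega\pi\pi$ one has $c\neq0$, so
\emph{no values of $\tilde g$ and $\lambda_\phi$ satisfy Adler's theorem}.
The direct vertex must instead be
\be
{\cal A}_{\rm dir}=c\,\big[(\epsilon\cdot e)(Q\cdot q)
-(\epsilon\cdot q)(e\cdot Q)\big],
\label{new}
\ee
up to terms that vanish at $s=0$, with $c$ given by Eq.~(\ref{c}). The
argument applies separately to $\omega\pi\pi$ and $\phi\pi\pi$. It
therefore fixes both $SU(3)$ invariant couplings, and with them the kaon
vertices. In particular, the direct $\phi\pi\pi$ vertex is zero if the
sequential couplings respect the OZI rule.

The result extends to an arbitrary exchanged spectrum, with no reference to
a Lagrangian. We assume a dispersion relation in $t$ at $s=0$, continued in
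$M^2$ to the decay region in the usual way \cite{KT}. We also assume that
$F=O(|t|^\alpha)$ for some $\alpha<2$, which is weaker than Regge
behaviour. Since $F$ is even under $t\leftrightarrow u$, one subtraction is
enough, and we make it at $t=m^2$, $u=M^2$:
\be
F(\zeta)=F(0)+\frac1\pi\int dt'\,\Phi(t')\left[\frac1{t'-t}+\frac1{t'-u}
-\frac1{t'-m^2}-\frac1{t'-M^2}\right].
\label{dr}
\ee
Here $\Phi$ is the absorptive part in the $V\pi$ channel, the sum over
states $X$ of the products of the amplitudes for $\J\to X\pi$ and
$X\to V\pi$, and the cuts are approached from above. The subtraction
constant is zero by Eq.~(\ref{adler}). Using $t+u=M^2+m^2$ and
$tu-M^2m^2=(t-m^2)(u-m^2)$, the bracket becomes
\[
\frac{(t-m^2)(u-m^2)}{(t'-m^2)(M^2-t')}
\left[\frac1{t'-t}+\frac1{t'-u}\right].
\]
We arrive at the sum rule
\be
F=(t-m^2)(u-m^2)\big[h(t)+h(u)\big],\qquad
h(t)=\frac1\pi\int\frac{dt'}{t'-t}\,\frac{\Phi(t')}{(t'-m^2)(M^2-t')} .
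\label{sum}
\ee
The last two factors in the denominator produce no poles, because
$X\to V\pi$ has its own Adler zero at $t'=m^2$ and $\J\to X\pi$ has one at
$t'=M^2$. Eq.~(\ref{sum}) holds for both vectors, both polarizations and
all angles, and \emph{it contains no free constant}.

Consider a resonance $R$ of any spin, which gives a pole $r/(m_R^2-t)$. In
collinear kinematics $r$ is the product of the on-shell helicity amplitudes
for $\J\to R\pi$ and $R\to V\pi$. Inserting $\Phi=\pi r\,\delta(t'-m_R^2)$
we find that it contributes $w_RK(\zeta,z)$, where
\be
z=\frac{m_R^2-m^2}{\Delta},\qquad w_R=\frac{r}{\Delta\,z(1-z)},
\label{w}
\ee
\be
K=\frac{\zeta(1-\zeta)}{z-\zeta}+\frac{\zeta(1-\zeta)}{z-1+\zeta}
=-(1-2z)+\frac{z(1-z)}{z-\zeta}+\frac{z(1-z)}{z-1+\zeta}.
\label{K}
\ee
The last two terms are the usual poles. The first one is the direct vertex
that chiral symmetry attaches to them. For the $b_1$, Eqs.~(\ref{seq}) and
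(\ref{new}) add up to exactly this form, with
$r_\perp=g_A(M^2+m_A^2)(m^2+m_A^2)/(4m_A^2)$ and $r_L=g_AMm$. For the
$\rho$ one has $w_\perp=-g_V\Delta/4$ and $w_L=0$.

We now implement the final state interaction. We neglect the explicit $s$
dependence of the exchanges, whose scale is $\Delta\simeq9\GeV^2$. Let
$j=1,2$ label $\pi\pi$ and $K\bar K$, with
$F_1=\frac{\sqrt3}2F_{\pi^+\pi^-}$ and $F_2=F_{K^+K^-}$. Above threshold
put $\beta_j=(1-4m_j^2/s)^{1/2}$ and $\zeta=(1-\beta_j\cos\theta)/2$. The
$I=0$ scattering matrix is \cite{OO}
\be
T=(1-UG)^{-1}U,\qquad U=-\frac1{f^2}
\begin{pmatrix}s-m_\pi^2/2&\sqrt3\,s/4\\ \sqrt3\,s/4&3s/4\end{pmatrix},
\ee
where $G$ is the diagonal matrix of two-meson loops. Their imaginary parts
are $-\varrho_j$, with $\varrho_j=\beta_j/16\pi$ for an open channel and
zero otherwise. With $\langle F\rangle=\int_0^1F\,d\zeta$, a unitary
production amplitude is
\be
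{\cal F}_i=F_i(\zeta)+\sum_jT_{ij}H_j,\qquad
H_j=\langle F_j\rangle G_j+\int_0^1\frac{d\zeta}{16\pi^2}
\big[F_j(\zeta)-\langle F_j\rangle\big]
\ln\big[m_j^2-\zeta(1-\zeta)s\big].
\label{fsi}
\ee
To prove it, note that the logarithm jumps by $-2\pi i$ across the cut
precisely when $|2\zeta-1|<\beta_j$. The average of $F_j$ over this
interval is its $S$-wave projection, $S_j$. Denoting by $\pm$ the values at
$s\pm i0$, we get $H_+-H_-=-2i\varrho S$. Together with
$T_+-T_-=-2iT_-\varrho T_+$ this gives
\[
T_+H_+-T_-H_-=-2iT_-\varrho\,(S+T_+H_+),
\]
which is the two-channel unitarity relation. Moreover, for $m_\pi=0$ the
pion amplitude reduces to Eq.~(\ref{sum}) at $s=0$. Eq.~(\ref{fsi}) applies
to exchanges of any spin and needs no regulator beyond the one in $T$.
Chiral symmetry would allow further vertices proportional to $s$, which we
omit, as in Ref.~\cite{Roca}.

This explains why Eq.~(\ref{old}) describes the spectra in spite of
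violating Adler's theorem. Let $\Delta$ be large at fixed complex $m_R^2$.
By Eq.~(\ref{K}), $\int_0^1|K+1|\,d\zeta=O(|z\ln z|)$, so that
\be
{\cal F}\simeq(1+TG)\,F,\qquad F=-\sum_Rw_R .
\label{plateau}
\ee
The amplitude rises from its zero within $\zeta\lesssim|z|$ and is flat
elsewhere, and the $S$ wave does not see the zero. For couplings that
respect $SU(3)$ and the OZI rule, the sum over the exchanged nonet produces
the trace ${\rm Tr}(VPP)$. The four channels then have the weights
$(1,0,1/2,1/\sqrt2)$, which are those of Eq.~(\ref{old}) at
$\lambda_\phi=0$. The scalar source of Ref.~\cite{MO} is thus recovered as
a large-recoil limit, now with a calculable strength for each polarization.

We turn to the OZI parameter. The amplitude for emitting a massless pion in
$X\to V\pi$ is $m_X^2-m^2$ times a matrix element of the axial charge
between $X$ and $V$ \cite{Weinberg}. This mass factor is divided out in
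$h$, so $h$ is linear in the state $|V\rangle$. Let $\delta$ be the
deviation from ideal mixing, with
$|s\bar s\rangle=\cos\delta\,|\phi\rangle-\sin\delta\,|\omega\rangle$. Then
\be
h_\phi(t)=\tan\delta\;h_\omega(t)+h_{s\bar s}(t)/\cos\delta .
\label{ozi}
\ee
Only states that couple to $\phi\pi$ contribute to $h_\phi$. A mechanism
that feeds the $\pi\pi$ $S$ wave alone, such as a scalar glueball or
$S$-wave $K\bar K\to\pi\pi$ rescattering, has no absorptive part in $t$ and
drops out. Consequently, in the chiral limit $\lambda_\phi$ is not a
measure of OZI violation specific to the $0^{++}$ sector, which is how it
has usually been interpreted.

If mixing is the only source of OZI violation, then $h_{s\bar s}=0$. At
$\zeta=1/2$, which corresponds to the $\pi\pi$ threshold, Eqs.~(\ref{sum})
and (\ref{ozi}) give for each polarization
\be
\frac{F_\phi}{F_\omega}=\tan\delta\;\frac{\Delta_\phi^2}{\Delta_\omega^2}\;
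\frac{h_\omega(5.31\GeV^2)}{h_\omega(5.10\GeV^2)} ,
\ee
where the arguments are the two values of $(M^2+m^2)/2$. The second factor
is $0.91$. The third is close to one unless there are strong cancellations:
for a single pole it goes from $0.95$ to $0.91$ as $m_R$ goes from $m_\rho$
to $1.7\GeV$. The ratio is therefore insensitive to the couplings. With
$\tan\delta=0.059\pm0.004$ \cite{Bramon} it is $0.05$, which corresponds to
\be
\lambda_\phi\simeq0.05 .
\ee
This is less than half of the fitted values. Part of the difference may be
a pion mass effect. Indeed, the next-to-leading order form factors of
Ref.~\cite{LM}, with the constants fitted in Refs.~\cite{LM} and
\cite{Liu}, give $0.09$ and $0.06$ for the ratio of the direct amplitudes
at $s=0$, instead of the chiral-limit value $0.12$. An excess that survives
in the chiral limit must come from $h_{s\bar s}$, for instance from
$K^*\bar K\to\phi\pi$. By Eq.~(\ref{waves}) it must then appear in the
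$J\geq2$ waves of $\phi\pi\pi$ at low mass.

Next we estimate the absolute strength, keeping the exchanges of
Ref.~\cite{Roca}. At the $PP$ threshold $k=(Q+q)/2$, and
Eqs.~(\ref{seq})--(\ref{new}) give, before rescattering,
\begin{align}
F_\perp&=g_V\,\frac{y^2-M^2m^2}{2(k^2-m_V^2)}
+\frac{2g_A}{m_A^2}\left[y-\frac{(M^2+y)(m^2+y)}{4(k^2-m_A^2)}\right]+c\,y,
\nonumber\\
F_L&=-\frac{2g_AMm}{k^2-m_A^2}+c\,Mm .
\label{thr}
\end{align}
The couplings of that work are $g_V=\pm0.0163\GeV^{-2}$ and
$g_AMm=-0.0120\GeV^2$, which imply $c=4.88\times10^{-3}\GeV^{-2}$. In the
kaon channels these three numbers are multiplied by the weights $1/2$ and
$1/\sqrt2$ found above. There we use the $K^*$ mass and a common mass of
$1.34\GeV$ for the two $K_1$, so that their mixing drops out. Widths are
neglected and the external masses are the physical ones.

Table~\ref{tab} shows the polarization average
$\bar F=[(2|F_\perp|^2+|F_L|^2)/3]^{1/2}$ for $g_V>0$. It also shows the
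same quantity for the two fits of Ref.~\cite{Roca}, obtained by replacing
the $c$ terms in Eq.~(\ref{thr}) by $d$ and $dy/(Mm)$. Fit I has $g_V>0$,
$\tilde g=0.032$, $\lambda_\phi=0.12$, and fit II has $g_V<0$,
$\tilde g=0.015$, $\lambda_\phi=0.20$. Despite their different parameters,
both fits require $\bar F\simeq0.06$ in $\omega\pi\pi$. We obtain $0.055$.
The other sign of $g_V$ would give $0.012$.

\begin{table}[tbp]
\centering
\begin{tabular}{l|ccc|c|cc}
 & vector & axial & direct & $\bar F$, this work & $\bar F$, fit I
 & $\bar F$, fit II\\ \hline
$\omega\pi^+\pi^-$ & $(35.9,\,0)$ & $(5.0,\,6.7)$ & $(24.7,\,11.8)$
 & 55 & 62 & 57\\
$\omega K^+K^-$ & $(15.4,\,0)$ & $(4.0,\,3.9)$ & $(11.3,\,5.9)$
 & 26 & 33 & 29\\
$\phi K^+K^-$ & $(18.0,\,0)$ & $(4.9,\,5.2)$ & $(16.7,\,10.9)$
 & 34 & 33 & 31
\end{tabular}
\caption{Threshold amplitudes before rescattering, in units of $10^{-3}$.
The pairs are the contributions to $(F_\perp,F_L)$ in Eq.~(\ref{thr}).}
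\label{tab}
\end{table}

The $\sigma$ bump can also be compared with experiment directly. In the
approximation (\ref{plateau}), with $F$ taken at threshold,
\be
\frac{d\Gamma}{d\sqrt s}=\frac{p_\omega\,p_\pi}{32\pi^3M^2}\,
\bar F^2\,|E|^2,\qquad
E=\frac{1-2x/3}{(1-x)(1-U_{11}G_1)-x\,U_{22}G_1/3},\qquad x=U_{22}G_2 ,
\ee
where $p_\omega$ and $p_\pi$ are the momenta in the $\J$ and $\pi\pi$ rest
frames. For $f=92.4$~MeV and a cutoff of $0.9\GeV$ \cite{LM}, the values of
$|E|^2$ at $\sqrt s=0.3,0.4,\dots,0.9\GeV$ are $2.1$, $2.8$, $2.7$, $1.8$,
$1.0$, $0.6$ and $0.4$. The spectrum peaks near $500$~MeV, and Simpson's
rule gives a branching ratio of $0.34\,\bar F^2$ below $0.9\GeV$. This is
$1.0\times10^{-3}$ for $\bar F=0.055$. The $\sigma$ component found by BES
is $(1.71\pm0.34\pm0.43)\times10^{-3}$ \cite{Wu}, which corresponds to
$\bar F=0.07\pm0.01$.

The agreement in Table~\ref{tab} is closer than the inputs warrant, for two
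reasons. The first is that the value of $\overline G$ in Ref.~\cite{Roca},
read with the Lagrangian given there, means
$g_{\Psi\rho\pi}=1.0\times10^{-3}\GeV^{-1}$. The measured width,
$\Gamma(\rho^+\pi^-)=g_{\Psi\rho\pi}^2\,p^3/12\pi$, requires
$2.5\times10^{-3}\GeV^{-1}$. We therefore repeat the estimate with measured
$\J$ and $b_1$ rates \cite{PDG}, leaving the unknown helicity couplings and
phases arbitrary.

From $\Gamma_{\J}=92.6$~keV, $B(\rho\pi)=1.69\%$ and
$g_{\omega\rho\pi}=16\GeV^{-1}$, the $\rho$ gives $F_\perp=0.090$. For the
two $b_1$ vertices we use
$\Gamma=p\,(2|A_\perp|^2+|A_L|^2)/(24\pi m_{\rm parent}^2)$. The rate
$B(b_1^\pm\pi^\mp)=3.0\times10^{-3}$ gives
$2|A_\perp|^2+|A_L|^2=7.7\times10^{-5}\GeV^2$ at the production vertex. An
$\omega\pi$ width of $142$~MeV with $D/S=0.277$ gives $|A_\perp|=4.55\GeV$
and $|A_L|=2.31\GeV$ at the decay vertex. By Eqs.~(\ref{w}) and (\ref{K}),
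a resonance contributes $-r/[\Delta z(1-z)(1-2z)]$ at $\zeta=1/2$. The
$b_1$ terms $b_\perp$ and $b_L$ thus obey
$|b_\perp/0.044|^2+|b_L/0.031|^2=1$. The extremes of $\bar F$ are reached
at $b_\perp=\mp0.044$, and
\be
0.04\lesssim\bar F\lesssim0.11 ,
\ee
which contains the experimental value. The contribution of these two states
is thus of the observed size for any phase. The sign of $g_V$ selected
above should not, however, be regarded as determined.

The second reason is the truncation of the sum rule. BES finds evidence for
the $\rho(1450)$ in this decay \cite{BES}. With a width of $0.4\GeV$ and a
branching ratio of $10^{-3}$ into $\omega\pi^+\pi^-$, the same formulas
would change $F_\perp$ by about $0.035$. Very heavy states give
$K\simeq2\zeta(1-\zeta)/z$, which contains the $D$ wave associated with the
tail of the $f_2(1270)$. The truncation can be tested with the polarization
of the $\omega$, since vector mesons do not contribute to $F_L$. If the
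$b_1$ saturates $F_L$, then $|F_L|\leq0.031$, and for $\bar F\geq0.06$ the
longitudinal fraction at threshold is below 10\%. It is 69\% for the vertex
(\ref{old}) alone, and 97\% and 28\% for fits I and II. A large measured
fraction would show that further states are needed in Eq.~(\ref{sum}).

Finally, the last two rows of Table~\ref{tab} show that the constant $c$
fixed by the soft pion theorem also gives the fitted strength of the
$\omega K\bar K$ and $\phi K\bar K$ channels, with the same reservations
about the inputs. The second of these amplitudes drives the $f_0(980)$ peak
in $\phi\pi\pi$ through Eq.~(\ref{fsi}). The production strengths of the
$\sigma$ and of the $f_0(980)$ can thus be traced to the same two-body
decays. We have not compared the full distributions with the data bin by
bin, and we do not claim the precision of the existing fits.

In conclusion, the two constants fitted in chiral unitary descriptions of
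$\J\to VPP$ are determined by chiral symmetry. For the exchanges used so
far the direct vertex is given by Eqs.~(\ref{c}) and (\ref{new}), and for
an arbitrary spectrum by the sum rule (\ref{sum}). Both results are exact
for massless pions, the second under the stated analyticity assumptions.
They explain the success of the scalar source, account for the size of the
$\sigma$ bump within the uncertainty of the inputs, and relate
$\lambda_\phi$ to the states that couple to $\phi\pi$. The polarization of
the $\omega$ and the angular distribution of the pions in $\phi\pi\pi$ at
low mass can test this picture.

\end{document}
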